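\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A circular structure theorem for subsequences of Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the limit points of an arbitrary subsequence $(S_{n_k})$ of the Taylor polynomials of a holomorphic function $f$ on the unit disc. At almost every boundary point where $f$ has a nontangential limit, either the subsequence is bounded and its limit points form a union of circles centred at that limit, or it is unbounded in every direction. Every limit set compatible with this dichotomy occurs. We also show that boundedness of $(S_{n_k})$ forces the existence of nontangential limits almost everywhere precisely when the ratios $n_{k+1}/n_k$ are bounded. The dichotomy rests on a form of Rogosinski's formula that needs no summability hypothesis, and it holds for general Dirichlet series as well.
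\end{abstract}

\section{Introduction}

\footnotetext{2020 \textit{Mathematics Subject Classification} 30B30, 30B50, 30D40, 31A15, 42A24.}
Throughout this paper $f$ is holomorphic on the unit disc $\D$, and $S_n$ is its $n$th Taylor polynomial about $0$. We write $\sigma$ for arc length on the unit circle $\T$, and $F$ for the set of points $\zeta\in\T$ at which $f$ has a finite nontangential limit $f(\zeta)$. Our aim is to determine how a subsequence $(S_{n_k})$ can behave on $F$.

Gardiner and Manolaki \cite{GM} proved that $\lim_k S_{n_k}=f$ almost everywhere on the part of $F$ where this limit exists. They later extended this to absolutely convergent general Dirichlet series \cite{GM2}. These results give no information where the subsequence diverges. For the full sequence there is a classical description of divergence, due to Marcinkiewicz and Zygmund (\cite{MZ}; see also \cite[Vol.~II, p.~178]{Zy}): at almost every point where the series is $(C,1)$ summable, the limit points of $(S_n(\zeta))$ form a union of circles centred at the sum. Katsoprinakis and Papadimitrakis \cite{KP} gave a version for $(C,k)$ summability. However, a nontangential limit implies no Ces\`aro summability, even in the presence of a bounded subsequence of partial sums.

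We say that a complex sequence $(w_k)$ is \emph{unbounded in every direction} if, for each real $\alpha$, it has a subsequence along which $|w_k|\to\infty$ and $w_k/|w_k|\to e^{i\alpha}$. Circles are allowed to have radius $0$.

\begin{theorem}\label{main}
Let $(S_{n_k})$ be any subsequence of $(S_n)$. At almost every $\zeta\in F$, either
\begin{enumerate}
\item[(i)] $(S_{n_k}(\zeta))$ is bounded, and its set of limit points is a union of circles centred at $f(\zeta)$; or
\item[(ii)] $(S_{n_k}(\zeta))$ is unbounded in every direction.
\end{enumerate}
\end{theorem}

The theorem of \cite{GM} is the case where the limit set is a single point. Our proof applies equally to any general Dirichlet series that converges, not necessarily absolutely, on the right half-plane, so it also covers Theorem 1 of \cite{GM2}. As explained in \cite{GM}, an exceptional null set is unavoidable \cite{BMM}, and radial limits would not suffice \cite{Co}. The following consequence is immediate.

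\begin{corollary}\label{real}
At almost every $\zeta\in F$,
\[
\limsup_{k\to\infty}\re\bigl\{e^{i\alpha}(S_{n_k}(\zeta)-f(\zeta))\bigr\}=\limsup_{k\to\infty}|S_{n_k}(\zeta)-f(\zeta)|\qquad(\alpha\in\R).
\]
In particular, if $\re S_{n_k}$ has a limit in $[-\infty,\infty]$ at each point of a set $E$, then $S_{n_k}\to f$ almost everywhere on $E\cap F$.
\end{corollary}

Thus the classical results on limits of indeterminacy of a trigonometric series and its conjugate (see \cite{Zy}, and also \cite{Ko}) have analogues on $F$ for every subsequence. Recall also Plessner's theorem: at almost every point of $\T\setminus F$, the image under $f$ of each Stolz angle is dense in $\C$. Corollary \ref{real} shows that this happens almost everywhere on any set where two subsequences of $(\re S_n)$ have different limits. Hence the boundary behaviour found in \cite{Ga,GM} for universal Taylor series needs only universality of the real parts.

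One might hope that the finite limit points have circular structure in case (ii) as well. This is false, even for the full sequence. In fact, Theorem \ref{main} lists the only restrictions on the limit set.

\begin{theorem}\label{sharp}
Let $\Lambda\subset\C$ be closed. There are a function $f$, holomorphic on $\D$ and continuous on $\overline{\D}\setminus\{1\}$, and a subsequence $(S_{n_k})$ such that, for almost every $\zeta\in\T$, the sequence $(S_{n_k}(\zeta)-f(\zeta))$ is unbounded and its set of finite limit points is $\Lambda$, while that of $(S_n(\zeta)-f(\zeta))$ is $\Lambda\cup\{0\}$.

If $\Lambda$ is a nonempty compact union of circles centred at $0$, there is also such a function $f$ for which some subsequence $(S_{n_k}(\zeta)-f(\zeta))$ is bounded, with limit set $\Lambda$, for almost every $\zeta$.
\end{theorem}

Next we identify the subsequences for which the existence of nontangential limits need not be assumed.

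\begin{theorem}\label{abel}
Let $(n_k)$ be a strictly increasing sequence of positive integers.
\begin{enumerate}
\item[(i)] If $\sup_k n_{k+1}/n_k<\infty$, then, for every $f$, almost every point where $(S_{n_k})$ is bounded belongs to $F$.
\item[(ii)] If $\sup_k n_{k+1}/n_k=\infty$, there is a function $f$, unbounded on every radius other than $[0,1)$, such that $(S_{n_k})$ converges locally uniformly on $\T\setminus\{1\}$.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{abel} together show that Abel's theorem holds almost everywhere along $(n_k)$ if and only if the ratios are bounded. The same condition arises in work of Mouze \cite{Mo} on universal series. It follows, by the Luzin--Privalov theorem, that if the ratios are bounded and $S_{n_k}\to0$ on a set of positive measure, then $f\equiv0$. For convergence to $0$ on all of $\T$, Kozma and Olevski\u{\i} \cite[\S1.2]{KO} announced uniqueness under the stronger condition $n_{k+1}-n_k\le n_k/\log^2n_k$; see the remark at the end of the paper. We do not know whether, for bounded ratios, alternative (ii) of Theorem \ref{main} holds almost everywhere on $\T\setminus F$.

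Our main tool is best stated in a half-plane. Let $g$ be holomorphic on $\{z=x+iy:y>0\}$, let $P_k$ be entire functions, and let $0<\lambda_k\to\infty$. Suppose that, for each compact $A\subset\C$ and each $\eps>0$, all large $k$ satisfy
\begin{equation}\label{H}
\begin{aligned}
|P_k(z)|&\le e^{\lambda_k(\eps+y^-)}&&(z\in A),\\
|P_k(z)-g(z)|&\le e^{\lambda_k(\eps-y)}&&(z\in A,\ y\ge\eps),
\end{aligned}
\end{equation}
where $y^-=\max\{-y,0\}$. By Cauchy's estimates this holds for $g(z)=f(e^{iz})$, $P_k(z)=S_{n_k}(e^{iz})$ and $\lambda_k=n_k$. By partial summation it holds for any subsequence of the partial sums of a Dirichlet series $\sum a_je^{i\mu_jz}$, $0\le\mu_j\uparrow\infty$, that converges for $y>0$; here $\lambda_k$ is the last exponent in $P_k$. Let $F_g$ be the set of real $x$ at which $g$ has a finite nontangential limit $g(x)$. On $F_g$ we define $T_k=P_k-g$ and
\[
\Delta_k(x)=\max_{0\le\theta\le2\pi}\bigl|P_k(x+\theta/\lambda_k)-g(x)-e^{i\theta}T_k(x)\bigr|.
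\]
For Taylor series, Rogosinski's formula says that $\Delta_k\to0$ at points of $(C,1)$ summability. The next result replaces it.

\begin{theorem}\label{tool}
Assume \eqref{H}, let $E\subset F_g$ be bounded and measurable, and let $0<\eps<1$. There exists $k_0$ with the following property. For each nonempty finite set $\mathcal K$ of integers $k\ge k_0$ and each $M\ge1$, every $x\in E$ outside a set of measure at most $\eps$ satisfies one of these conditions:
\begin{enumerate}
\item[(a)] $|T_k(x)|\le2M$ and $\Delta_k(x)\le\eps M$ for all $k\in\mathcal K$;
\item[(b)] $|T_k(x)|\ge M/2$ and $\Delta_k(x)\le\eps|T_k(x)|$ for some $k\in\mathcal K$.
\end{enumerate}
\end{theorem}

The essential point is that the measure of the exceptional set does not grow with $\mathcal K$. The case of a single index already shows that, despite Theorem \ref{sharp}, circular structure always holds in distribution.

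\begin{corollary}\label{distr}
Let $\kappa(w)=w/(1+|w|)$. If $E\subset F$ is measurable, $\varphi$ is continuous on $\overline\D$ and $\theta\in\R$, then
\[
\int_E\bigl\{\varphi(e^{i\theta}\kappa(S_n-f))-\varphi(\kappa(S_n-f))\bigr\}\,d\sigma\to0\qquad(n\to\infty).
\]
\end{corollary}

As in \cite{Ga,GM}, we use sawtooth regions and normalized logarithms of partial sums. In place of the Martin boundary methods of those papers, we use a weighted Cauchy integral, of the kind familiar from rational interpolation \cite{Wa}, and a weak-type estimate for an upper envelope of subharmonic functions. The passage from Rogosinski's formula to circular structure follows Marcinkiewicz and Zygmund.

\section{Proof of Theorem \ref{main}}

We prove the theorem for any $g$ and $(P_k)$ satisfying \eqref{H}. Lebesgue measure on $\R$ is denoted by $|\cdot|$.

For rational numbers $b\ge1$, $\alpha$ and $\delta\in(0,1)$, let
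\begin{gather*}
\Sigma=\{w:|w|>b,\ |\arg(e^{-i\alpha}w)|<\delta\},\\
E=\{x\in F_g:|x|\le b,\ |g(x)|\le b,\ P_k(x)\notin\Sigma\text{ for all }k\}.
\end{gather*}
Each $x\in F_g$ at which $(P_k(x))$ is not unbounded in every direction lies in one of these countably many sets. We claim that
\begin{equation}\label{claim}
(T_k(x))\text{ is bounded and }\Delta_k(x)\to0\text{ for almost every }x\in E.
\end{equation}

Let $M=16b/\delta$ and $0<\eps\le\delta/8$. By the density theorem there are $k_1$ and $E'\subset E$, with $|E\setminus E'|\le\eps$, such that
\begin{equation}\label{dens}
|\{\theta\in[0,2\pi]:x+\theta/\lambda_k\notin E\}|<\delta\qquad(x\in E',\ k\ge k_1).
\end{equation}
Suppose that the inequalities in Theorem \ref{tool}(b) hold for some $x\in E'$ and $k\ge k_1$. Then
\[
|P_k(x+\theta/\lambda_k)-e^{i\theta}T_k(x)|\le b+\eps|T_k(x)|\le\frac\delta4|T_k(x)|\qquad(0\le\theta\le2\pi).
\]
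Hence $P_k(x+\theta/\lambda_k)\in\Sigma$ whenever $|\arg(e^{i(\theta-\alpha)}T_k(x))|<\delta/2$. These values of $\theta$ form a set of measure $\delta$, which contradicts \eqref{dens}.

We now apply Theorem \ref{tool} with $\mathcal K=\{k:\max\{k_0,k_1\}\le k\le N\}$. The subset of $E'$ where (a) fails has measure at most $\eps$, and it increases with $N$. Thus
\[
\limsup_k|T_k|\le2M\quad\text{and}\quad\limsup_k\Delta_k\le\eps M
\]
on $E$, outside a set of measure at most $2\eps$. Since $M$ does not depend on $\eps$, this proves \eqref{claim}.

It remains to show that the set of limit points of $(T_k(x))$ is rotation invariant at almost every $x$ where $\Delta_k(x)\to0$. For each open disc $D$ with rational centre and radius, and each integer $m$, let
\[
E_{D,m}=\{x\in F_g:T_k(x)\notin D\text{ for all }k\ge m\}.
\]
Almost every $x\in F_g$ is a point of approximate continuity of $g$ and a density point of each $E_{D,m}$ that contains it. Take such an $x$ with $\Delta_k(x)\to0$, and suppose that $w$ is a limit point of $(T_k(x))$ while $e^{i\theta}w$ is not, where $\theta\in[0,2\pi]$. Then $x\in E_{D,m}$ for some $m$ and some $D$ containing $e^{i\theta}w$. For large $k$ we can choose $\theta_k\in[0,2\pi]$ so that
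\[
\theta_k\to\theta,\qquad x_k:=x+\theta_k/\lambda_k\in E_{D,m},\qquad g(x_k)\to g(x).
\]
Then $T_k(x_k)=e^{i\theta_k}T_k(x)+o(1)$, so $T_k(x_k)\in D$ for infinitely many $k$. This contradicts the definition of $E_{D,m}$, and so Theorem \ref{main} follows from Theorem \ref{tool}.

\begin{proof}[Proof of Corollary \ref{distr}]
We work on the line, take $\theta\in[0,2\pi]$, and extend $g$ by $0$ to $\R\setminus F_g$. Theorem \ref{tool}, with $\mathcal K=\{k\}$ and $M=1$, shows that $\Delta_k/(1+|T_k|)\to0$ in measure on $E$. Also $g(\cdot+\theta/\lambda_k)\to g$ in measure on $E$. Since $|\kappa(w)-\kappa(w')|\le2|w-w'|/(1+|w'|)$, it follows that
\[
\kappa(T_k(\cdot+\theta/\lambda_k))-e^{i\theta}\kappa(T_k)\to0\quad\text{in measure on }E.
\]
Finally, the integrals over $E$ of $\varphi(\kappa(T_k(\cdot+\theta/\lambda_k)))$ and $\varphi(\kappa(T_k))$ differ by at most $|E\,\triangle\,(E+\theta/\lambda_k)|\max|\varphi|$, which tends to $0$.
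\end{proof}

\section{Proof of Theorem \ref{tool}}

In this section $C$ denotes absolute constants, $D(z,r)$ is the open disc of centre $z$ and radius $r$, and $\Gamma(x)=\{z:\im z>0,\ |\re z-x|\le\im z\}$. We use the classical weak-type estimate (see Chapters I and III of \cite{Gar}): if $\nu$ is a finite positive measure on $\R$, then
\begin{equation}\label{weak}
\Bigl|\Bigl\{x:\sup_{z\in\Gamma(x)}\Bigl|\int\frac{d\nu(t)}{z-t}\Bigr|>\tau\Bigr\}\Bigr|\le\frac{C\|\nu\|}\tau\qquad(\tau>0).
\end{equation}
This remains true for measures on the closed lower half-plane. Indeed, sweeping such a measure onto $\R$ by the Poisson kernel changes neither its mass nor its Cauchy transform on the upper half-plane.

\begin{lemma}\label{lip}
Let $u$ be subharmonic on $D(0,3)$, with $L^1$ norm at most $\delta$ there, and let $\tau>0$. For all $x\in[-1,1]$ outside a set of measure at most $C\delta/\tau$, the value $u(x)$ is finite and
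\[
u(z)\le u(x)+\tau|z-x|\qquad(|z-x|\le1).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the restriction of the Riesz measure of $u$ to $D(0,5/2)$, and let $v(z)=\int\log|z-w|\,d\mu(w)$. Testing against a smooth cut-off gives $\|\mu\|\le C\delta$. Hence $u-v$ is harmonic on $D(0,5/2)$ with $L^1$ norm at most $C\delta$, and its gradient is at most $C\delta$ on $\overline{D(0,2)}$.

Let $\mu^*$ be the image of $\mu$ under $w\mapsto w^*=\re w-i|\im w|$, and define $v^*$ from $\mu^*$ in the same way. Then $v^*=v$ on $\R$. By \eqref{weak}, the function $N(x)=\sup_{\Gamma(x)}|\nabla v^*|$ satisfies $|\{N>\tau\}|\le C\delta/\tau$ for all $\tau>0$.

Given $z\ne x$, put $z'=\re z+i|z-x|\in\Gamma(x)$. Since $|z-w|\le|z'-w^*|$ for all $w$, we have $v(z)\le v^*(z')$. Integrating along $(x,z']$ and using the upper semicontinuity of $v^*$ at $x$, we obtain
\[
v^*(z')\le v(x)+\sqrt2\,N(x)|z-x|
\]
whenever $N(x)<\infty$. In that case $u(x)$ is finite, and
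\[
u(z)\le u(x)+(C\delta+\sqrt2\,N(x))|z-x|\qquad(|z-x|\le1).
\]
The lemma follows.
\end{proof}

The next result shows that, where $g$ is small on a sawtooth region over a set of high density, $P_k$ is close to $e^{i\lambda_kx}$ times a meromorphic function with few poles.

\begin{proposition}\label{model}
Assume \eqref{H}, and let $L\ge20$ and $0<\eta\le1/L$. Let $K\subset\R$ be compact, put $d(x)=\operatorname{dist}(x,K)$, and suppose that
\begin{equation}\label{N}
\begin{gathered}
|[-5,5]\setminus K|\le\eta,\\
|g(x+iy)|\le\eta\qquad(|x|\le4,\ 0<y\le1,\ y\ge d(x)).
\end{gathered}
\end{equation}
Let $c_j$ and $\ell_j$ be the midpoints and lengths of the components $I_j$ of $\R\setminus K$ that meet $[-4,4]$. Define $p_j=c_j+iL\ell_j$ and
\[
m_{j,k}=\begin{cases}\lceil L\lambda_k\ell_j\rceil&(\lambda_k\ell_j\ge1)\\0&(\lambda_k\ell_j<1),\end{cases}
\qquad q_k(z)=\prod_j\Bigl(\frac{z-p_j}{10}\Bigr)^{m_{j,k}}.
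\]
Then, for all large $k$, there is a meromorphic function $R_k$ on $D(0,3)$ such that $q_kR_k$ is holomorphic and
\begin{gather}
|q_kR_k|\le e^{3L\eta\lambda_k}\quad\text{on }D(0,3),\label{size}\\
|P_k(x)-e^{i\lambda_kx}R_k(x)|\le C\eta\log(1/\eta)\qquad(-3<x<3).\label{approx}
\end{gather}
\end{proposition}

\begin{proof}
We suppress the index $k$ and assume that $\lambda\ge1/\eta$. Note that
\[
\sum_j\ell_j\le\eta,\qquad|p_j|\le6,\qquad m_j\le2L\lambda\ell_j,\qquad\deg q\le2L\eta\lambda.
\]
Let $\gamma$ be the graph of $\max\{d(x),1/\lambda\}$ over $[-4,4]$, oriented from left to right. Then $|g|\le\eta$ and $\im t\le\eta$ on $\gamma$. Let $q^*(z)=\overline{q(\bar z)}$ and $B=q/q^*$. This is a finite Blaschke product for the upper half-plane, and we claim that
\begin{equation}\label{B}
|B(t)e^{-i\lambda t}|\le e\qquad(t\in\gamma).
\end{equation}
This is clear if $\im t=1/\lambda$. Otherwise $t=x+iy$, where $x\in I_j$ for some $j$ and $1/\lambda<y\le\ell_j/2$. Then $m_j\ge L\lambda\ell_j$ and $|t-\bar p_j|^2\le2L^2\ell_j^2$, so
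\[
\Bigl|\frac{t-p_j}{t-\bar p_j}\Bigr|^2=1-\frac{4yL\ell_j}{|t-\bar p_j|^2}\le\exp\Bigl(-\frac{2y}{L\ell_j}\Bigr).
\]
Thus $|B(t)|\le e^{-\lambda y}$, which proves \eqref{B}.

Let $Q$ be the square $\{|x|<4,\ |y|<4\}$. On $\partial Q$ we define $\psi(t)=(P(t)-g(t))e^{-i\lambda t}$ above $\gamma$, and $\psi(t)=P(t)e^{-i\lambda t}$ elsewhere. Considering separately the ranges $\im t\ge\eta$, $0\le\im t<\eta$ and $\im t<0$, we see from \eqref{H} and \eqref{N} that $|\psi|\le2e^{2\eta\lambda}$ for large $k$. We put
\begin{gather*}
W(t,z)=\frac{B(t)}{B(z)}\int_0^1e^{i\eta\lambda s(t-z)}\,ds,\\
R(z)=\frac1{2\pi i}\int_{\partial Q}\frac{\psi(t)}{t-z}\,dt-\frac1{2\pi i}\int_\gamma g(t)e^{-i\lambda t}\,\frac{1-W(t,z)}{t-z}\,dt.
\end{gather*}
For each $t\in\gamma$, the function
\[
q(z)\frac{1-W(t,z)}{t-z}=\frac1{t-z}\Bigl\{q(z)-B(t)q^*(z)\int_0^1e^{i\eta\lambda s(t-z)}\,ds\Bigr\}
\]
is entire in $z$. On the circle $|z|=7$ we have $|t-z|\ge1$ and $|q|,|q^*|\le e^{\deg q}$, so its modulus is at most $2e^{(2L+7)\eta\lambda}$ there, and hence inside. Since $|q|\le1$ on $D(0,3)$, it follows that $qR$ is holomorphic and bounded by $Ce^{(2L+8)\eta\lambda}$ on $D(0,3)$. This gives \eqref{size} for large $k$.

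Now let $-3<x<3$. We apply Cauchy's formula to $P(t)e^{-i\lambda t}$ on $Q$, and Cauchy's theorem to $g(t)e^{-i\lambda t}/(t-x)$ on the part of $Q$ above $\gamma$. This yields
\[
R(x)-P(x)e^{-i\lambda x}=\frac1{2\pi i}\int_\gamma g(t)e^{-i\lambda t}\,\frac{W(t,x)}{t-x}\,dt.
\]
By \eqref{B} and the fact that $|B(x)|=1$, the integrand has modulus at most
\[
\frac{e\eta}{|t-x|}\min\Bigl\{1,\frac2{\eta\lambda|t-x|}\Bigr\}.
\]
Since $|t-x|\ge\max\{|\re t-x|,1/\lambda\}$ and $\gamma$ is a $1$-Lipschitz graph, integration gives \eqref{approx}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tool}]
Let $L=144/\eps$. The number $\eta\in(0,1/L]$ will be chosen small, depending only on $\eps$ and the diameter of $E$.

We first suppose that \eqref{N} holds for a compact set $K\subset F_g$. Let $k_0$ be so large that Proposition \ref{model} applies, and $\lambda_k\ge L$, for all $k\ge k_0$. Given $\mathcal K$ and $M$, we define on $D(0,3)$
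\begin{align*}
V(z)&=\sum_j2L\ell_j\log\frac{|z-p_j|}{10},\\
u_k(z)&=\frac1{\lambda_k}\log\frac{|q_k(z)R_k(z)|}M+\sum_j\Bigl(2L\ell_j-\frac{m_{j,k}}{\lambda_k}\Bigr)\log\frac{|z-p_j|}{10},\\
u&=\max\bigl\{V,\ \max_{k\in\mathcal K}u_k\bigr\}.
\end{align*}
In both sums the coefficients are nonnegative and the logarithms are negative. Hence $V$ and $u$ are subharmonic, and $V\le u\le3L\eta$ by \eqref{size}. Both functions therefore have $L^1$ norm at most $CL\eta$, whatever $\mathcal K$ and $M$ may be. Wherever $V$ is finite,
\[
u-V=\Phi:=\max_{k\in\mathcal K}\frac1{\lambda_k}\log^+\frac{|R_k|}M.
\]

We apply Lemma \ref{lip} to $u$ and $V$, with $\tau=1/(4L)$. Its conclusion holds for both functions at all $x\in K\cap[-1,1]$ outside a set of measure at most $CL^2\eta$. Fix such an $x$, let $k\in\mathcal K$, and put $\rho=L/\lambda_k$. For almost every $z\in D(x,\rho)$,
\[
\Phi(z)-\Phi(x)\le\tau\rho+V(x)-V(z).
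\]
The right-hand side is nonnegative on $D(x,\rho)$, and its mean value over this disc is at most $\tau\rho$ because $V$ is subharmonic. Hence the mean value of $\Phi$ over $D(z,\rho/2)$ is at most $\Phi(x)+4\tau\rho$ for each $z\in D(x,\rho/2)$.

Every pole of $R_k$ has imaginary part at least $\rho$, so $\log^+(|R_k|/M)$ is subharmonic on $D(x,\rho)$. Since $4\tau\rho\lambda_k=1$, we deduce that
\[
|R_k|\le eM_k\quad\text{on }D(x,\rho/2),\qquad\text{where }M_k=Me^{\lambda_k\Phi(x)}\ge1.
\]
The Schwarz lemma now gives
\[
|R_k(x+\theta/\lambda_k)-R_k(x)|\le8\pi eM_k/L\le70M_k/L\qquad(0\le\theta\le2\pi).
\]
We take $\eta$ so small that the bound in \eqref{approx} is at most $1/L-\eta$. As $|g(x)|\le\eta$, it follows that
\[
\bigl||T_k(x)|-|R_k(x)|\bigr|\le1/L,\qquad\Delta_k(x)\le72M_k/L\qquad(k\in\mathcal K).
\]
If $\Phi(x)=0$, then $|R_k(x)|\le M=M_k$ for all $k\in\mathcal K$, so (a) holds. If $\Phi(x)>0$, we choose $k$ for which the maximum defining $\Phi(x)$ is attained. Then $|R_k(x)|=M_k>M$, so $|T_k(x)|\ge M_k/2$ and (b) holds. Thus, under \eqref{N}, one of (a) and (b) holds on $[-1,1]$ outside a set of measure at most $(CL^2+1)\eta$.

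We turn to the general case. By the theorems of Egorov and Lusin, $E$ is, up to a null set, a countable union of compact sets $K$ such that $g|_K$ is continuous and the convergence $g(z)\to g(x)$ within $\Gamma(x)$ is uniform for $x\in K$. Let $x_0$ be a density point of such a set, and replace $g$, $P_k$, $\lambda_k$, $K$ by
\[
g(x_0+rz)-g(x_0),\qquad P_k(x_0+rz)-g(x_0),\qquad r\lambda_k,\qquad(K-x_0)/r.
\]
This preserves \eqref{H}, and changes $T_k$ and $\Delta_k$ only by the same change of variable. Moreover, \eqref{N} holds for all sufficiently small $r\in(0,1)$.

By Vitali's covering theorem, finitely many disjoint intervals $[x_0-r,x_0+r]$ of this kind cover $E$ except for a set of measure $\eps/2$. Their total length is at most $\operatorname{diam}E+2$. We complete the proof by requiring that
\[
(CL^2+1)\eta\,(\operatorname{diam}E+2)\le\eps/2,
\]
and taking the largest of the finitely many values of $k_0$.
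\end{proof}

\section{Proof of Theorem \ref{sharp}}

We write $S_j\phi$ for the $j$th Taylor polynomial of a function $\phi$ about $0$. For $0<r<1$ let
\[
A_r'=\{z:r\le|z|\le1,\ |\arg z|\ge1-r\},\qquad A_r=\overline{D(0,r)}\cup A_r'.
\]
By Runge's theorem there is a polynomial $h_1$ with $h_1(0)=2$ such that $|h_1|\le1/8$ on $\{r\le|z|\le1/r,\ |\arg z|\ge1-r\}$. Let $d=\deg h_1+1$ and
\[
h(z)=h_1(z)+z^d\,\overline{h_1(1/\bar z)}.
\]
Then $h$ has degree $d$, its constant and leading coefficients both equal $2$, and $|h|\le1/4$ on $A_r'$.

\begin{lemma}\label{block}
For each $r\in(0,1)$ there exists $\rho\in(0,1)$ with the following property. Given $c\in\C$, $\zeta_0\in\T$, $\eps>0$ and a positive integer $n_0$, there are a polynomial $\phi$ divisible by $z^{n_0}$ and an integer $n\ge n_0$ such that $|\phi|<\eps$ on $A_r$ and, for all $\zeta\in A_r\cap\T$ outside a set of measure less than $\eps$,
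\begin{enumerate}
\item[(i)] $|S_n\phi(\zeta)-c|<\eps$ if $|\zeta-\zeta_0|<\rho$, and $|S_n\phi(\zeta)|>1/\eps$ otherwise;
\item[(ii)] for each $j\ne n$, either $|S_j\phi(\zeta)|<\eps$ or $|S_j\phi(\zeta)|>1/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\max_\T|h|$, and choose $a\in(0,1)$ so that $|h|\ge1$ on $\overline{D(0,a)}$. For small $\rho$ and large $n$ we put
\[
m=\lceil3\rho n\rceil,\qquad l=\lceil\sqrt\rho\,n\rceil,\qquad N=dl,
\]
so that $m\le N$ and $n-2N\to\infty$ as $n\to\infty$. Let $\xi$, $\xi_j$, $\xi_j'$ $(0\le j\le N)$ be independent random variables, uniformly distributed on $\D$.

Let $\tau$ be the $m$th Taylor polynomial of $w^n$ about $\bar\zeta_0$. Then
\begin{equation}\label{tay}
|\tau(w)-w^n|\le\sum_{j>m}\binom nj\rho^j\le\sum_{j>m}(e/3)^j\to0\qquad(|w-\bar\zeta_0|\le\rho).
\end{equation}
On $\T$ we have $|\tau|\le2^m(en/m)^m\le(2/\rho)^m$. Hence
\[
p(z)=z^m\bigl\{c\,\tau(1/z)+\xi\rho^{-m}(1/z-\bar\zeta_0)^m\bigr\}
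\]
is a polynomial of degree at most $m$, bounded by $(|c|+1)(2/\rho)^m$ on $\overline\D$. We define
\begin{gather*}
v=h^l\sum_{j=0}^N\xi_jz^j,\qquad\tilde v=h^l\sum_{j=0}^N\xi_j'z^j,\\
\phi=z^{n-m}h^l\,S_m(ph^{-l})+z^{n-2N}v+z^{n+1}\tilde v.
\end{gather*}
By Cauchy's estimates, each of the three terms of $\phi$ is bounded by $4^{-l}\Theta$ on $A_r'$, and by $r^{n-2N}H^l\Theta$ on $\overline{D(0,r)}$, where
\[
\Theta=(N+1)(|c|+1)\bigl(2/(a\rho)\bigr)^m.
\]
Now $n^{-1}\log\Theta\to3\rho\log(2/(a\rho))$, which is $o(\sqrt\rho)$ as $\rho\to0$. We can therefore fix $\rho$, depending only on $r$, so that both bounds tend to $0$ as $n\to\infty$.

Let $\zeta\in A_r\cap\T$. We have $S_n\phi=z^{n-m}p+z^{n-2N}v$. If $|\zeta-\zeta_0|<\rho$, then $S_n\phi(\zeta)\to c$ by \eqref{tay}, uniformly in the random variables. If $|\zeta-\zeta_0|>\rho$, then conditioning on all the variables other than $\xi$ shows that $|S_n\phi(\zeta)|\le1/\eps$ with probability at most $\eps^{-2}(\rho/|\zeta-\zeta_0|)^{2m}$, which tends to $0$.

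For (ii), note that $S_j\phi=0$ when $j<n-2N$, and $S_j\phi=\phi$ when $j>n+2N$. For each of the other $4N$ indices $j\ne n$, the value $S_j\phi(\zeta)$ is a unimodular multiple of $S_iv(\zeta)$ or of $S_i\tilde v(\zeta)$, with $0\le i<2N$, plus a quantity independent of that term. If $i\le N$, then $\xi_i$ occurs in $S_iv(\zeta)$ with a coefficient of modulus $2^l$. If $i>N$, the same is true of $\xi_{i+1-N}$ in $v(\zeta)-S_iv(\zeta)$, and $|v(\zeta)|\le1$ for large $n$. The same observations apply to $\tilde v$. Hence (ii) fails at $\zeta$ with probability at most $4N(1+1/\eps)^24^{-l}$, which also tends to $0$.

By Fubini's theorem and bounded convergence, the expected measure of the set where (i) or (ii) fails tends to $0$. A large $n$ and a suitable choice of the variables now give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $(c_i)$ be a sequence that is dense in $\Lambda$. For $s=2,3,\dots$ in turn, we take $r=1-1/s$ and cover $\T$ by finitely many arcs $\{|\zeta-\zeta_0|<\rho\}$. We apply Lemma \ref{block} once for each of these arcs and each of the values $c=c_1,\dots,c_s$. (If $\Lambda$ is empty, we use the single value $c=s$.) In the $k$th application overall we take $\eps=2^{-k}$, and $n_0=\nu_k$ larger than all the degrees and indices $n$ obtained so far. This produces polynomials $\phi_k$ and indices $n_k$.

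The series $f=\sum\phi_k$ converges uniformly on each $A_r$, so $f$ is holomorphic on $\D$ and continuous on $\overline\D\setminus\{1\}$. For $\zeta\in\T\setminus\{1\}$,
\[
S_j(\zeta)-f(\zeta)=S_j\phi_k(\zeta)+o(1)\qquad(\nu_k\le j<\nu_{k+1},\ k\to\infty).
\]
By the Borel--Cantelli lemma, almost every $\zeta$ satisfies (i) and (ii) of Lemma \ref{block} for all large $k$. At each stage $s$, the point $\zeta$ lies in at least one of the arcs and outside at least one. Thus $(S_{n_k}(\zeta)-f(\zeta))$ is unbounded, and its set of finite limit points is exactly $\Lambda$. The remaining indices contribute only the finite limit point $0$, which arises along $j=\nu_{k+1}-1$.

For the last assertion, let $(c_k)$ be a sequence in $\Lambda\cap[0,\infty)$ that takes each value in a countable dense subset infinitely often. Let $\phi_k=c_kz^{n_k}(h/2)^l$, where $h$ corresponds to $r=k/(k+1)$. We choose first $l$, and then $n_k$, so large that $|\phi_k|<2^{-k}$ on $A_r$ and $n_k$ exceeds all the earlier degrees and indices. Then $f=\sum\phi_k$ satisfies
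\[
S_{n_k}(\zeta)-f(\zeta)=c_k\zeta^{n_k}+o(1)\qquad(\zeta\in\T\setminus\{1\}).
\]
By Weyl's theorem, the powers of almost every $\zeta$ along a given increasing sequence of integers are dense in $\T$. Hence the limit set is $\Lambda$ almost everywhere.
\end{proof}

\section{Proof of Theorem \ref{abel}}

(i) Passing to a subsequence, we may assume that $2\le n_{k+1}/n_k\le q$ for some $q$. It is enough to show that almost every point of $K$ lies in $F$, where $K$ is a proper compact subset of $\T$, of positive measure, on which $|S_{n_k}|\le M$ for all $k$. Let $\mu$ be the equilibrium measure of $K$, and
\[
G(z)=\int\log|z-w|\,d\mu(w)-\log\operatorname{cap}K.
\]
Then $G\ge0$ on $\C$, and $G=0$ almost everywhere on $K$. Bernstein's lemma \cite[Theorem 5.5.7]{Ra} says that $|p|\le e^{nG}\max_K|p|$ for polynomials $p$ of degree at most $n$.

On $\D$ the function $G$ is the Poisson integral of $G|_\T$. Also $|\nabla G|$ is the modulus of the Cauchy transform of $\mu$, and so is bounded on almost every radius. Hence $G(r\zeta)=O(1-r)$ for almost every $\zeta\in K$, and Fatou's lemma gives
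\[
J:=\int_\T\frac{G(t)}{|t-\zeta|^2}\,d\sigma(t)<\infty.
\]
Fix such a point $\zeta$. When $z$ lies in the Stolz angle $\Omega=\{z\in\D:|z-\zeta|\le2(1-|z|)\}$, the Poisson kernel is at most $3(1-|z|)/|t-\zeta|^2$. In particular,
\begin{equation}\label{head}
|S_{n_k}(z)|\le Me^{3Jn_k(1-|z|)}\qquad(z\in\Omega).
\end{equation}

The polynomial $p_k=(S_{n_{k+1}}-S_{n_k})/(2Mz^{n_k})$ has degree at most $qn_k$, and $|p_k|\le1$ on $K$. Since $f$ is holomorphic on $\D$ and $n_{k+1}\le qn_k$, the numbers $\eps_k=n_k^{-1}\log^+\max_\T|p_k|$ tend to $0$. Therefore
\[
\frac1{n_k}\log|p_k(z)|\le3(1-|z|)\int_\T\frac{\min\{qG(t),\eps_k\}}{|t-\zeta|^2}\,d\sigma(t)\qquad(z\in\Omega).
\]
The integral tends to $0$ by dominated convergence. Thus, for all large $k$,
\begin{equation}\label{tail}
|S_{n_{k+1}}(z)-S_{n_k}(z)|\le2Me^{-n_k(1-|z|)/2}\qquad(z\in\Omega).
\end{equation}
Given $z\in\Omega$ close to $\zeta$, we choose $k$ so that $1\le n_k(1-|z|)\le q$. Then \eqref{head} and \eqref{tail} yield
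\[
|f(z)|\le Me^{3Jq}+2M\sum_{j=0}^\infty\exp(-2^{j-1}).
\]
So $f$ is bounded on $\Omega$, and the conclusion follows from Plessner's theorem.

\medskip

(ii) For $s\ge2$ let $r_s=1-1/s$ and $Y_s=\{\zeta\in\T:|\arg\zeta|\ge1/s\}$. Runge's theorem provides a polynomial $w_s$ such that
\[
|zw_s|\le1/2\ \text{ on }Y_s\cup\overline{D(0,r_s)},\qquad|zw_s|\ge2\ \text{ on }r_{s+1}Y_s.
\]
Let $\phi_s=(zw_s)^{n_k+1}$. Since the ratios are unbounded, we can choose the indices $k=k(s)\ge s$ successively, increasing with $s$, so that
\[
\deg\phi_s\le n_{k+1}\quad\text{and}\quad2^{n_k}\ge s+1+\sup_\D\Bigl|\sum_{i<s}\phi_i\Bigr|.
\]
The series $f=\sum\phi_s$ converges locally uniformly on $\D$ and on $\T\setminus\{1\}$, and each $S_{n_k}$ is one of its partial sums. Finally, $|f|\ge s$ on $r_{s+1}Y_s$, so $f$ is unbounded on each radius other than $[0,1)$. This completes the proof.

\medskip

\noindent\textbf{Remark.} If $n_{k+1}\le qn_k$ and the sums $S_{n_k}$ of a formal power series $\sum a_jz^j$ are bounded at almost every point of $\T$, then the series automatically converges on $\D$. Indeed, given $R>1$, we may take $K$ above with $\operatorname{cap}K\ge\sin(\sigma(K)/4)$ so close to $1$ that $G\le2\log R$ on $|z|=R$. (Apply Harnack's inequality to $G-\log|z|$ on $\{|z|>1\}$.) Bernstein's lemma then gives $|a_j|\le MR^{2qj}$ for $j>n_1$. Thus a power series whose partial sums tend to $0$ almost everywhere on $\T$, along a sequence with bounded ratios, is identically zero.

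\end{document}
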